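\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Id}{Id}

\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Distance histograms of algebraic curves and hypersurfaces via Hodge theory}
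\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of recognizing a real algebraic curve or hypersurface from the distribution of the distance between two of its points. We prove that this distribution determines almost every compact algebraic hypersurface of degree at least $\max(8,n+3)$ in $\RR^n$ up to congruence, among irreducible algebraic hypersurfaces of all degrees and with arbitrary singularities. An arbitrarily short range of distances suffices. For $n=2$ this establishes the curve histogram conjecture of Brinkman and Olver, which is false in general, for almost all algebraic curves of degree at least eight. The proof recovers the hypersurface from the monodromy of the density of the distribution. We deduce an equality test that uses finitely many values of the histogram, and show that Gaussian noise of known variance does not destroy uniqueness.
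\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deciding whether two shapes differ by a Euclidean motion is an old question of invariant theory and a basic task in object recognition. Signature methods answer it by mapping a curve to a set that depends only on its congruence class, using either derivatives of curvature \cite{CO98,KRV20} or distances within tuples of points \cite{O01}. Duff and Ruddy \cite{DR20} showed that the six distances among four points classify irreducible algebraic plane curves, and compared the resulting signatures by homotopy continuation. They found such tests to be sensitive to noise, and asked which sets of joint invariants characterize curves.

We consider the smallest candidate: a single distance, recorded together with its frequency. Let $\Gamma\subset\RR^n$ be a compact hypersurface with surface measure $\sigma$, which is arc length when $n=2$. Its \emph{distance histogram} is
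\[
h_\Gamma(r)=\frac{(\sigma\times\sigma)\{(x,y)\in\Gamma\times\Gamma : |x-y|\le r\}}{\sigma(\Gamma)^2}.
\]
This function can be estimated from random points of $\Gamma$ without derivatives, labels or equations. It is used in shape retrieval under the name of the D2 shape distribution \cite{OFCD02}.

\begin{problem}\label{problem:hist}
Given hypersurfaces $\Gamma,\Gamma'\subset\RR^n$ with $h_\Gamma=h_{\Gamma'}$, decide if $\Gamma'=g\cdot\Gamma$ for some $g$ in the Euclidean group $\mathcal{E}_n(\RR)$.
\end{problem}

For finite sets, Boutin and Kemper \cite{BK04} proved that the distribution of distances determines a generic configuration. Brinkman and Olver \cite{BO12} proposed that the histogram determines every sufficiently regular plane curve. M\'emoli and Needham \cite{MN22} refuted this \emph{curve histogram conjecture}, adapting an example of Mallows and Clark \cite{MC70}, and proved positive results for spheres. In the related problem where the two points are drawn from a planar region, generic polygons were treated by Waksman \cite{W85} and O'Hara \cite{OH26}.

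Our main result answers Problem~\ref{problem:hist} for almost all algebraic hypersurfaces of sufficiently large degree. Genericity is imposed on only one of the two hypersurfaces, and the degree of the other is unrestricted.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $d\ge\max(8,n+3)$. The following holds for every real polynomial $F$ of degree $d$ in $n$ variables outside a set of Lebesgue measure zero. Let $X=V(F)\subset\CC^n$, let $\Gamma$ be a nonempty union of compact connected components of $X\cap\RR^n$, and let $\Gamma'\subset\RR^n$ be any compact semialgebraic set of dimension $n-1$.
\begin{enumerate}
\item If $h_{\Gamma'}=h_\Gamma$ on an open interval where $h_\Gamma$ is not constant, then some irreducible component of the Zariski closure of $\Gamma'$ equals $g\cdot X$ with $g\in\mathcal{E}_n(\RR)$.
\item Suppose that $\Gamma=X\cap\RR^n$ and that $h_{\Gamma'}=h_\Gamma$ near $0$. If the Zariski closure of $\Gamma'$ is irreducible, or if $\Gamma$ is connected and $\Gamma'$ is a smooth hypersurface, then $\Gamma'=g\cdot\Gamma$ with $g\in\mathcal{E}_n(\RR)$.
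\end{enumerate}
\end{thm}

\begin{example}
Every octic close to $x_1^8+x_2^8-1$ defines a single oval $\Gamma$. For almost every such octic, a smooth closed algebraic curve of any degree whose histogram agrees with $h_\Gamma$ for $r<10^{-6}$ is congruent to $\Gamma$.
\end{example}

Our approach is via analytic continuation. The density of the histogram is a period of a family of varieties. We show that its monodromy has an irreducible constituent whose Hodge structure is as wide as dimension permits. Any other hypersurface with the same histogram shares this constituent. This produces a map between holomorphic forms on the two hypersurfaces that commutes with multiplication by squared distance, and linear algebra turns the map into a Euclidean motion.

Several ingredients have precedents. The monodromy of integrals over real algebraic hypersurfaces is central to the work of Arnold and Vassiliev on Newton's theorems \cite{V02}. The identity of Proposition~\ref{prop:identity} is in the spirit of John's ultrahyperbolic equation \cite{J38}. We compute a monodromy group by the fourth moment method of Larsen and Katz \cite{K04}. Recovering a hypersurface from the multiplication of polynomials hidden in its Hodge theory goes back to generic Torelli theorems such as Donagi's \cite{Do83}.

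The paper is organized as follows. In Section~\ref{sec:periods} we write histograms as periods and relate them to holomorphic forms. In Section~\ref{sec:monodromy} we review the Hodge theory that we need and study the monodromy. Section~\ref{sec:recover} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:tests} we give the consequences for equality tests and noise.

\section{Histograms as periods}\label{sec:periods}

Throughout, $n$ and $d$ are as in Theorem~\ref{thm:main}, and
\[
m=n-1,\qquad k=2m-1,\qquad e=2d-n-2,\qquad I(x,y)=\sum_{i=1}^n(x_i-y_i)^2 .
\]
We write $R_j$ for the complex polynomials of degree at most $j$ in $n$ variables. For complex vectors, $|x|^2$ means $\sum x_i^2$. We will use the inequality $d\le e-1$.

\subsection{The surface measure}\label{sec:measure}

For $F\in R_d$ put $Q_F=|\nabla F|^2$, regarded as a form of degree $2d-2$ on $\PP^n$. Let $U\subset R_d$ consist of those $F$ for which the projective closure $\overline X$ of $X=V(F)$ is smooth of degree $d$ and transverse to the hyperplane at infinity, and $Q_F$ cuts a smooth divisor both on $\overline X$ and on its section $X_\infty$ at infinity.

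The set $U$ is Zariski-open. It is nonempty because, once the first condition holds, the quadratic expressions in $\partial_1F,\dots,\partial_nF$ have no base point on $\overline X$. Bertini's theorem applies to a general one, and a linear change of coordinates makes it the sum of squares.

For $F\in U$, the double cover $\wt X\to\overline X$ given by $s^2=Q_F$ is smooth and projective. Let $\omega$ be the residue of $dx_1\cdots dx_n/F$, and put
\[
\theta=s\,\omega,\qquad \alpha=\omega/s .
\]
Lift $\Gamma$ to $\wt X$ by taking $s>0$, and orient it by $\theta$. Then $\theta$ restricts to the surface measure, and $\alpha$ to the positive measure $\sigma/|\nabla F|^2$.

Let $E_j$ be the space of restrictions to $X$ of elements of $R_j$, and let $E=E_e$. Since $K_{\overline X}\otimes\mathcal O(d-1)=\mathcal O(e)$, the holomorphic $m$-forms on $\wt X$ that are odd under $s\mapsto-s$ are exactly the forms $A\alpha$ with $A\in E$. We identify $E$ with this space of forms.

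Let $Y\to\wt X\times\wt X$ be a smooth projective modification, an isomorphism over $\CC^n\times\CC^n$, on which $I$ becomes a morphism $f:Y\to\PP^1$. We choose it equivariantly for the group of order eight generated by the two covering involutions and the exchange of factors. Let $t$ be the coordinate on $\PP^1$ and $Y_t$ the fiber, of dimension $k$. We write $\otimes$ for the exterior product of forms on the two factors, and set $\eta=\alpha\otimes\alpha$.

\subsection{Densities}\label{sec:densities}

Let $\mu(t)\,dt$ and $\psi(t)\,dt$ be the images under $I$ of the measures $\theta\otimes\theta$ and $\eta$ on $\Gamma\times\Gamma$. Thus $h_\Gamma(r)=\sigma(\Gamma)^{-2}\int_0^{r^2}\mu(t)\,dt$. If $\gamma_t\subset Y_t$ is the level set of $I$ on $\Gamma\times\Gamma$ at a regular value of $f$, then
\begin{equation}\label{eq:periods}
\mu(t)=\int_{\gamma_t}\frac{\theta\otimes\theta}{dt},\qquad
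\psi(t)=\int_{\gamma_t}\frac{\eta}{dt}.
\end{equation}
Note that $\psi(t)>0$ whenever $\mu(t)>0$.

\begin{defn}
Let $\phi$ be a holomorphic germ at $t_0$ that continues along every path avoiding some finite subset of $\PP^1$. Its \emph{monodromy representation} $\mathcal R(\phi)$ is the $\QQ$-span of its continuations along loops at $t_0$.
\end{defn}

\noindent We enlarge the finite set whenever convenient. Multiplying $\phi$ by a nonzero constant does not change the isomorphism class of $\mathcal R(\phi)$.

Now let $\Gamma'$ be an arbitrary compact semialgebraic set of dimension $m$. Let $X'$ be the union of the $m$-dimensional components of its Zariski closure. For each component, form the cover $s^2=|\nabla F'|^2$, where $F'$ is its real irreducible equation. Let $\wt X'$ be the disjoint union of smooth projective models of all these covers, with a morphism to $\PP^n$. Define $\theta'$, $Y'$, $f'$ and $\mu'$ as before, and let $Y'^\circ\subset Y'$ be the part lying over $\CC^n\times\CC^n$.

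\begin{lem}\label{lem:period}
There is a divisor $D\subset Y'$ with the following property. Near all but finitely many $t_0>0$, the density $\mu'$ is analytic, and $\mathcal R(\mu')$ is defined and is a subquotient of the local system $H_k(Y'^\circ_t,D\cap Y'^\circ_t;\QQ)$.
\end{lem}

\begin{proof}
The square of $\theta'$ is the sum of the squares of the forms $dx_1\cdots\widehat{dx_i}\cdots dx_n$. Hence $\theta'$ is regular on the part of $\wt X'$ over $\CC^n$. After removing a subset of smaller dimension, $\Gamma'$ is open in the smooth real locus of $X'$ and lifts to $\wt X'$ as above. The closure of the lift is a compact semialgebraic chain whose boundary lies in a proper subvariety. Its square is therefore a cycle of $Y'^\circ$ relative to a divisor $D$.

By semialgebraic triviality \cite[Sec.~9.3]{BCR98}, the level sets of $I$ on this cycle give locally constant relative classes for $t$ outside a finite set. The form $(\theta'\otimes\theta')/dt$ is holomorphic of top degree on $Y'^\circ_t$, so it is closed and vanishes on $D\cap Y'^\circ_t$. Thus $\mu'$ is its period over such a class, and continuing $\mu'$ amounts to transporting the class.
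\end{proof}

\subsection{A differential identity}\label{sec:identity}

The form $\theta\otimes\theta$ has poles at infinity, whereas $\eta$ is holomorphic. We pass from one to the other by varying $F$. The set $\Gamma$ deforms with $F$, so $\mu$ and $\psi$ are locally functions of $(F,t)$.

For $g\in R_d$, let $\partial_g$ be the derivative with respect to $F$ in the direction $g$. For a polynomial $P=\sum g_1(x^1)\cdots g_4(x^4)$ in four points, with all $g_i\in R_d$, put $P(\partial)=\sum\partial_{g_1}\cdots\partial_{g_4}$. For $j=1,2$ let
\[
P_j(x^1,\dots,x^4)=\det\big(I(x^a,x^b)^j\big)_{1\le a,b\le4}.
\]
These polynomials have degree at most $8\le d$ in each point.

\begin{prop}\label{prop:identity}
Near any real $(F,t)$ such that $F\in U$ and $t$ is a regular value of $I$ on $\Gamma\times\Gamma$,
\[
\big(P_2(\partial)-4t^4P_1(\partial)\big)\,\mu=384\,(n-1)^2\,t^6\,\psi .
\]
\end{prop}

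\begin{proof}
For a test function $\phi$ we have
\begin{equation}\label{eq:coarea}
\int\phi\,\mu\,dt=\iint\phi(I(x,y))\,|\nabla F(x)|\,|\nabla F(y)|\,\delta(F(x))\,\delta(F(y))\,dx\,dy ,
\end{equation}
where $x,y$ range over a small neighborhood of $\Gamma$. For $\psi$ the two norms are replaced by their reciprocals. In what follows one may replace $\delta$ by a smooth approximation and then pass to the limit.

For fixed $x,y$, the integrand depends on $F$ through $F(x),\nabla F(x),F(y),\nabla F(y)$. Denote differentiation with respect to these quantities by the commuting symbols $\lambda,v,\lambda',v'$. Then $\partial_g$ acts on the integrand as
\[
\Lambda(g)=\lambda\,g(x)+v\cdot\nabla g(x)+\lambda'g(y)+v'\cdot\nabla g(y),
\]
and $P(\partial)$ acts as $\Lambda^{\otimes4}(P)$. Put $J(g)=(g(x),\,v\cdot\nabla g(x),\,g(y),\,v'\cdot\nabla g(y))^T$. The product rule gives $\Lambda(gg')=J(g)^TCJ(g')$, where $C$ is block diagonal with blocks
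$\left(\begin{smallmatrix}\lambda&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\lambda'&1\\1&0\end{smallmatrix}\right)$. In particular $\det C=1$.

Let $K=I^j$, and write $K=\sum_a c_a\,g_a\otimes g_a$. By the Cauchy--Binet formula, $P_j$ is the sum over four-element sets $\mathcal A$ of indices of $\big(\prod_{a\in \mathcal A}c_a\big)\det(g_a(x^b))^2$. Expanding the determinants gives
\[
\Lambda^{\otimes4}\big(\det(g_a(x^b))^2\big)=24\det\big(\Lambda(g_ag_{a'})\big)_{a,a'\in\mathcal A}=24\det\big(J(g_a)\big)_{a\in\mathcal A}^2 .
\]
A second application of Cauchy--Binet gives $\Lambda^{\otimes4}(P_j)=24\det G_j$, where
\[
G_j=(J\otimes J)(K)=
\begin{pmatrix}
0&0&K&K_{v'}\\
0&b&K_v&K_{vv'}\\
K&K_v&0&0\\
K_{v'}&K_{vv'}&0&b'
\end{pmatrix}.
\]
Here subscripts denote directional derivatives at $(x,y)$. We have $(b,b')=(-2|v|^2,-2|v'|^2)$ for $j=1$, and $b=b'=0$ for $j=2$. The determinant is $(KK_{vv'}-K_vK_{v'})^2-bb'K^2$. With $\Delta=I\,I_{vv'}-I_vI_{v'}$ this reads
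\[
\det G_1=\Delta^2-4I^2|v|^2|v'|^2,\qquad \det G_2=4I^4\Delta^2 .
\]
Thus the operator in the statement acts on the integrand of \eqref{eq:coarea} as $384\,I^6|v|^2|v'|^2$. The symbol $|v|^2$ is the Laplacian in the variable $\xi=\nabla F(x)$, and it sends $|\xi|$ to $(n-1)/|\xi|$. The same holds for $|v'|^2$, and the identity follows.
\end{proof}

\noindent For almost every $F$, this identity in the family has a consequence for the single function $\mu(F,\cdot)$.

\begin{prop}\label{prop:quotient}
For real $F$ outside a null set, for every $\Gamma$, and for all but finitely many $t_0>0$, the representation $\mathcal R(\psi)$ is a quotient of $\mathcal R(\mu)$.
\end{prop}

\begin{proof}
Consider the affine parts of the fibers $Y_t$ as a family over $(F,t)\in U\times\CC$. It is smooth and topologically locally trivial over a nonempty Zariski-open set $\mathcal U$ \cite{Ve76}. For a locally constant rational class $c$ in the $k$-th homology of the fibers, let $\mu_c$ and $\psi_c$ be the periods \eqref{eq:periods} over $c$. They are holomorphic in $(F,t)$.

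Cover $\mathcal U$ by countably many polydiscs. On each there are countably many classes $c$. If $\mu_c$ is not identically zero, then the $F$ with $\mu_c(F,\cdot)\equiv0$ form a proper analytic subset, whose real points form a null set. Exclude all these $F$, and also those for which $\{F\}\times\CC$ misses $\mathcal U$.

Let $c$ be a rational combination of transports of $\gamma_{t_0}$ along loops in the $t$-line. By analytic continuation, $\mu_c$ and $\psi_c$ satisfy the identity of Proposition~\ref{prop:identity}. If $\mu_c(F,\cdot)\equiv0$, then $\mu_c\equiv0$ by the choice of $F$, and hence $\psi_c\equiv0$. So $\mu_c(F,\cdot)\mapsto\psi_c(F,\cdot)$ is a well-defined equivariant surjection.
\end{proof}

\section{Monodromy for histograms}\label{sec:monodromy}

\subsection{Background}\label{sec:background}

The \emph{level} $\lev$ of a Hodge structure, or of a variation, is the difference between the largest and smallest $p$ among its types $(p,q)$. The cohomology of a smooth projective variety of dimension $j$ has level at most $j$ in each degree. We use the following results. All variations below come from geometry, so they are polarizable and have integral structures.

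\begin{enumerate}
\item[(H1)] A variation $\LL$ on a smooth quasi-projective base decomposes as $\LL_\CC=\bigoplus V\otimes W_V$, where the $V$ are distinct irreducible complex local systems. Each $V$ carries a complex variation of Hodge structure, unique up to a shift of the bigrading. The $W_V$ are constant complex Hodge structures, and the decomposition respects types \cite[Prop.~1.13]{De87}. Thus $\lev V$ depends only on the local system $V$, and $\lev(V\otimes W_V)=\lev V+\lev W_V$. Flat homomorphisms between two variations form a Hodge structure for which evaluation is a morphism \cite[Thm~7.22]{Sch73}.

\item[(H2)] For a variation $\LL$ of weight $k$ on an open subset $j:C\hookrightarrow\PP^1$, the space $\mathcal H(\LL)=H^1(\PP^1,j_*\LL)$ has a functorial Hodge structure of weight $k+1$. Suppose $\LL=R^kf_*\QQ$ on the smooth locus of $f:Y\to\PP^1$, with $Y$ smooth projective of dimension $k+1$. Then $\mathcal H(\LL)$ is the middle graded piece of the Leray filtration of $H^{k+1}(Y)$, and the other two pieces have no $(k+1,0)$ part. A holomorphic top form $\beta$ on $Y$ corresponds to the $\LL$-valued one-form $(\beta/dt)\,dt$, and flat maps of type $(0,0)$ act on its coefficient \cite[Secs.~7, 15]{Z79}.

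\item[(H3)] The Hodge group of a polarizable Hodge structure is connected and reductive, and morphisms of Hodge structures are equivariant for it. Its complex Lie algebra contains the operator $\mathsf h$ acting by $p-q$ on type $(p,q)$. In a variation, outside a countable union of proper analytic subsets of the base, the Hodge group contains the identity component of the Zariski closure of the monodromy group \cite[Prop.~7.5]{De72}, \cite[Thm~1]{A92}.
\end{enumerate}

\subsection{The monodromy of the double cover}\label{sec:big}

Let $\mathcal Q\subset\PP^n$ be the quadric $s^2=|\xi|^2$. The map $(\nabla F:s):\wt X\to\mathcal Q$ is finite and surjective. A superscript minus denotes the part of cohomology that is odd under $s\mapsto -s$. We let $H\subset H^m(\wt X,\QQ)^-$ be the orthogonal complement of the pullback of $H^m(\mathcal Q,\QQ)^-$. That pullback is zero for odd $m$ and a line of type $(m/2,m/2)$ for even $m$. So $H^{m,0}=E$, and $H$ has a nondegenerate pairing, alternating for odd $m$ and symmetric for even $m$. Let $\fg$ be the simple Lie algebra $\mathfrak{sp}(H_\CC)$ or $\mathfrak{so}(H_\CC)$ accordingly. Put $N=\dim E$, and note that $N\ge6$.

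\begin{prop}\label{prop:big}
The Zariski closure of the monodromy group of $H$ over $U$ has Lie algebra $\fg$. Consequently, for real $F$ outside a null set, the Hodge group of $H$ has complex Lie algebra $\fg$.
\end{prop}

\begin{proof}
We first show that the space of monodromy invariants in $H^{\otimes4}$ has dimension $M\le3$. By constructibility and comparison with \'etale cohomology, $M$ may be computed over $\overline{\FF}_p$ for a large prime $p$. Let $q$ be a power of $p$ and $\chi$ the quadratic character of $\FF_q$, with $\chi(0)=0$. Let $\tau(F)$ be the trace of Frobenius on $H$ at $F\in U(\FF_q)$.

For a double cover of a smooth projective variety branched along a smooth ample divisor, the odd part of cohomology lies in the middle degree, since the complement of the divisor is affine. We apply this to $\overline X$, to $X_\infty$ and to $\mathcal Q\to\PP^{n-1}$. The trace formula and Deligne's bounds \cite{De80} give
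\[
(-1)^m\tau(F)=\sum_{x\in\FF_q^n}\zeta_x(F)-b+O(q^{(m-1)/2}).
\]
Here $\zeta_x(F)=\chi(Q_F(x))$ if $F(x)=0$ and $\zeta_x(F)=0$ otherwise, and $b=\sum_{\xi\in\PP^{n-1}(\FF_q)}\chi(|\xi|^2)=O(q^{m/2})$.

Choose $F$ uniformly among all polynomials of degree at most $d$ over $\FF_q$. As $d\ge7$, its first order jets at any four distinct points are independent and uniform. So the $\zeta_x$ are four-wise independent. Their means add up to $(1-q^{-1})b$, and they satisfy $|\zeta_x|\le1$ and $\mathbb E\zeta_x^2\le q^{-1}$. Hence
\[
\mathbb E\Big(\sum_x(\zeta_x-\mathbb E\zeta_x)\Big)^4\le3q^{2m}+O(q^m).
\]
Restricting to $U(\FF_q)$ and using Minkowski's inequality, we obtain
\[
\sum_{F\in U(\FF_q)}\tau(F)^4\le(3+o(1))\,q^{2m+\dim U}.
\]
By the trace formula and \cite[Thm~3.3.1]{De80}, the left side divided by $q^{2m+\dim U}$ is, up to $o(1)$, the sum of the $(\log_pq)$-th powers of $M$ fixed complex numbers of modulus one. Along suitable $q$ these powers all tend to $1$. Thus $M\le3$.

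The monodromy is semisimple, and $M$ is the dimension of its commutant in $H\otimes H$. This representation is the sum of a trivial one, $\fg$, and a third nonzero piece. So $\fg$ is irreducible, and the Lie algebra of the monodromy group is $0$ or $\fg$. In the first case the monodromy is finite, and (H1) shows that $E$ is flat. Then $\Sym^2E\subset\Sym^2H_\CC$ and $\bigwedge^2E\subset\bigwedge^2H_\CC$ are nonzero proper invariant subspaces, which contradicts the irreducibility of $\fg$. The last assertion follows from (H3).
\end{proof}

From now on, $F$ lies outside the null sets of Propositions~\ref{prop:quotient} and~\ref{prop:big}. Let $S\subset H\otimes H$ be $\Sym^2H$ for odd $m$, and its traceless part for even $m$. Then $S_\CC$ is an irreducible $\fg$-module of level $2m$, and $S^{2m,0}=\Sym^2E$. We define the level of any $\fg$-module as half the diameter of the spectrum of $\mathsf h\in\fg$.

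\begin{lem}\label{lem:level}
Every nontrivial irreducible $\fg$-module has level at least $m$, with equality only for $H_\CC$.
\end{lem}

\begin{proof}
Use standard coordinates on a Cartan subalgebra, of rank $\rho\ge N$. We may write $\mathsf h=(b_1,\dots,b_\rho)$ with $b_1\ge\dots\ge b_{\rho-1}\ge|b_\rho|$ and $|b_i|=m$ for $i\le N$. A highest weight satisfies $\lambda_1\ge\dots\ge\lambda_{\rho-1}\ge|\lambda_\rho|$, and its coordinates are all integers or all half-odd integers. The Weyl group contains an element that changes the signs of the first $\rho-1$ coordinates, and possibly of the last. So the level is at least
\[
\sum_{i<\rho}\lambda_ib_i-|\lambda_\rho b_\rho|\ \ge\ m(\lambda_1+\dots+\lambda_4).
\]
For $\lambda\ne0$, the right side exceeds $m$ unless $\lambda=(1,0,\dots,0)$.
\end{proof}

\subsection{A constituent of maximal level}\label{sec:level}

Let $\LL=R^kf_*\QQ$ and $\LL'=R^kf'_*\QQ$ on a common Zariski-open subset of $\PP^1$. Let $\MM\subset\LL$ be the summand on which the group of order eight acts through the same character as on $\eta$. By (H2),
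\begin{equation}\label{eq:top}
\mathcal H(\MM)^{2m,0}=\Sym^2E ,
\end{equation}
and $S$ is identified with a Hodge substructure of $\mathcal H(\MM)$.

Put $T=H^m(\wt X',\QQ)$. Let $\fa$ be the complex Lie algebra of the Hodge group of
\[
H\oplus T\oplus H^{2m}(Y)\oplus H^{2m}(Y')\oplus\End_{\rm flat}(\MM\oplus\LL').
\]
It is reductive and surjects onto $\fg$. Hence $\fa=\fg\oplus\fa_1$, with $\fa_1$ acting trivially on $H$. Levels of $\fa$-modules are again defined through $\mathsf h$, and they add under tensor products. In particular, the level of an $\fa$-module is at least that of each $\fg$-submodule.

\begin{prop}\label{prop:full}
Let $V\otimes W$ be an isotypic summand of $\MM_\CC$ in which $\eta/dt$ has a nonzero component. Then $\lev V=k$.
\end{prop}

\begin{proof}
The corresponding summand of $\mathcal H(\MM)_\CC$ is $P\otimes W$, where $P=H^1(\PP^1,j_*V)$. The Lie algebra $\fa$ acts by derivations on $\End_{\rm flat}(\MM)_\CC$. It therefore preserves the factor $\End(W)$ and acts on it by inner derivations. This makes $W$, and then $P$, into $\fa$-modules whose tensor product is the given summand. We have
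\[
\lev W\le k<2m,\qquad \lev P+\lev W\le2m .
\]

The projection of $\eta$ to $P\otimes W$ is nonzero, so $S_\CC$ embeds in $P\otimes W$. Choose irreducible $\fg$-submodules $P_0\subset P$ and $W_0\subset W$ such that $P_0\otimes W_0$ contains a copy of $S_\CC$. If $P_0$ is trivial, then $W_0\cong S_\CC$ has level $2m$, which is impossible.

Suppose that both are nontrivial. By Lemma~\ref{lem:level}, both are isomorphic to $H_\CC$ and $\lev P=\lev W=m$. The top eigenspaces of $\mathsf h$ in $P$ and in $W$ then have dimension at least $N$. So the $(2m,0)$ part of $P\otimes W$ has dimension at least $N^2>\binom{N+1}2$, contradicting \eqref{eq:top}.

Therefore $W_0$ is trivial, $P_0\cong S_\CC$, and $\lev W=0$. By \eqref{eq:top}, $\mathcal H(\MM)$ contains only one copy of $S$, so the summand $V\otimes W$ is stable under complex conjugation. It contains the type $(k,0)$, hence also the type $(0,k)$. Thus $\lev V=\lev(V\otimes W)=k$.
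\end{proof}

\begin{prop}\label{prop:shared}
Under the hypothesis of Theorem~\ref{thm:main}(1), some $V$ as in Proposition~\ref{prop:full} is a summand of $\LL'_\CC$.
\end{prop}

\begin{proof}
The densities $\mu$ and $\mu'$ are positive and proportional on some interval. Choose a general $t_0$ there. Then $\mathcal R(\mu)\cong\mathcal R(\mu')$, and $\psi\ne0$.

The complex span of the continuations of $\psi$ is obtained by integrating $\eta/dt$ over a subsystem of the semisimple local system $H_k(Y_t,\CC)$. Choose an irreducible constituent of this span and denote its dual by $V$. Then $\eta/dt$ has a nonzero component in the $V$-isotypic part of $\MM_\CC$, so $\lev V=k$. By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:period}, $V$ is a constituent of $H^k(Y'^\circ_t,D\cap Y'^\circ_t;\CC)$.

Both $D\cap Y'^\circ_t$ and $Y'_t\setminus Y'^\circ_t$ have dimension less than $k$. Apply the exact sequences of a pair and of an open subset, together with Poincar\'e duality and the weight filtration \cite{De74}. They show that each constituent of this relative cohomology occurs either in $H^k(Y'_t,\CC)$ or, up to duality, in the cohomology of a family of smooth projective varieties of dimension less than $k$. In the second case its level is less than $k$, by (H1). So $V$ occurs in $\LL'_\CC$, which is semisimple.
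\end{proof}

\section{Recovering a hypersurface from its histogram}\label{sec:recover}

We keep the hypothesis of Theorem~\ref{thm:main}(1). Let $\mathcal K$ be the space of rational $m$-forms on $\wt X'$. Polynomials act on $\mathcal K$ by multiplication, through the map $\wt X'\to\PP^n$. We write $\mathbf e_1,\dots,\mathbf e_r$ for the standard basis of $\CC^r$.

\subsection{Comparing holomorphic forms}\label{sec:compare}

\begin{prop}\label{prop:tensor}
There are $r\ge1$ and injective linear maps $\iota,\kappa:E^r\to\mathcal K$ such that the map
\[
Z:E\otimes E\to\mathcal K\otimes\mathcal K,\qquad Z(A\otimes B)=\sum_{i=1}^r\iota(A\mathbf e_i)\otimes\kappa(B\mathbf e_i),
\]
satisfies
\begin{equation}\label{eq:linear}
Z\big(I\cdot(A\otimes A)\big)=I\cdot Z(A\otimes A)\qquad\text{for all }A\in E_{e-2}.
\end{equation}
\end{prop}

\begin{proof}
Take $V$ from Proposition~\ref{prop:shared}, with isotypic parts $V\otimes W\subset\MM_\CC$ and $V\otimes W'\subset\LL'_\CC$. Since $V$ has the maximal level $k$, every flat map between these parts has type $(0,0)$. Such maps form an $\fa$-module of level zero, so $\fg$ acts trivially on them by Lemma~\ref{lem:level}. Choose one that does not annihilate the component of $\eta/dt$, and extend it by zero to $\MM_\CC$.

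By (H2) we get a $\fg$-equivariant map $Z:S_\CC\to\mathcal H(\LL')_\CC$ with $Z(\eta)\ne0$. It sends holomorphic forms to holomorphic forms, acting fiber by fiber. For $A\in E_{e-2}$, both $A\otimes A$ and $I\cdot(A\otimes A)$ lie in $\Sym^2E$. As $I$ is constant on fibers, \eqref{eq:linear} holds.

The image of $Z$ lies in the complexification of the smallest Hodge substructure containing all $(2m,0)$ classes. This substructure is the same for $\mathcal H(\LL')$, for $H^{2m}(Y')$ and for $T\otimes T$. So we may regard $Z$ as an element of $\Hom_\fg(S_\CC,T_\CC\otimes T_\CC)$.

Since $\lev T\le m$, Lemma~\ref{lem:level} gives $T_\CC=(H_\CC\otimes\mathcal B)\oplus T_0$, where $\mathcal B=\Hom_\fg(H_\CC,T_\CC)$ and $\fg$ acts trivially on $T_0$. The eigenvalues of $\mathsf h$ on $T_\CC$ lie in $[-m,m]$, and both endpoints occur on $H_\CC$. Hence $\mathsf h$ acts by zero on $\mathcal B$, and each element of $\mathcal B$ maps $E$ into $H^{m,0}(\wt X')\subset\mathcal K$.

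The module $S_\CC$ is neither trivial nor standard, and it occurs once in $H_\CC\otimes H_\CC$. Therefore $Z$ is the restriction of a tensor $\sum_{i=1}^rz_i\otimes u_i\in\mathcal B\otimes\mathcal B$, where we may take each of the families $(z_i)$ and $(u_i)$ linearly independent. Put $\iota(A_1,\dots,A_r)=\sum z_i(A_i)$ and $\kappa(A_1,\dots,A_r)=\sum u_i(A_i)$. These maps are injective because $H_\CC\otimes\mathcal B\to T_\CC$ is.
\end{proof}

\subsection{From forms to Euclidean motions}\label{sec:motions}

The rest of the argument is algebraic. Let $L$ be the span of $1,x_1,\dots,x_n,|x|^2$. We have $I(x,y)=\sum_{a=1}^{n+2}\ell_a(x)\ell^a(y)$ for two bases $(\ell_a)$ and $(\ell^a)$ of $L$. Polynomials of degree at most $4$ are determined by their restrictions to $X$, and we identify the two.

\begin{lem}\label{lem:matrices}
There are commuting $r\times r$ matrices $M_1(x),\dots,M_n(x)$, with entries of degree at most one, such that
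\begin{equation}\label{eq:module}
x_i\cdot\iota(\mathbf a)=\iota(M_i\mathbf a)\qquad\text{for all }\mathbf a\in E_{e-2}^r .
\end{equation}
The block matrix $(\partial_jM_i)_{j,i}$ is invertible. There are such matrices $N_i$ for $\kappa$ as well, and
\begin{equation}\label{eq:matrix}
\sum_iM_i(x)^2-2\sum_iM_i(x)N_i(y)^T+\sum_i\big(N_i(y)^T\big)^2=I(x,y)\Id .
\end{equation}
\end{lem}

\begin{proof}
For $A\ne0$, equation \eqref{eq:linear} reads
\begin{equation}\label{eq:expanded}
\sum_{a,i}\iota(\ell_aA\mathbf e_i)\otimes\kappa(\ell^aA\mathbf e_i)
=\sum_{a,i}\ell_a\,\iota(A\mathbf e_i)\otimes\ell^a\,\kappa(A\mathbf e_i).
\end{equation}
As $X$ is irreducible and $\iota,\kappa$ are injective, the left side has rank $r(n+2)$. The right side has only $r(n+2)$ terms, so the first factors on the two sides span the same space. Thus for each $\ell\in L$ there is a matrix $M_\ell^A$ with entries in $L$ such that $\ell\,\iota(A\mathbf c)=\iota(AM^A_\ell\mathbf c)$ for $\mathbf c\in\CC^r$.

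By injectivity, $AM^A_\ell$ is linear in $A$. For nonconstant $A$ and any $c\in\CC$ it follows that
\[
AM_\ell^A-AM_\ell^1=(A+c)(M^{A+c}_\ell-M^1_\ell).
\]
The left side therefore vanishes on every level set of $A$ in $X$, so it is zero. Hence $M_\ell=M^A_\ell$ does not depend on $A$, and $\ell\,\iota(\mathbf a)=\iota(M_\ell\mathbf a)$ on $E^r_{e-2}$.

Put $M_i=M_{x_i}$. Applying the last formula twice to constant vectors shows that the $M_i$ commute and that $M_{|x|^2}=\sum M_i^2$. The same argument applies to $\kappa$. Now \eqref{eq:expanded} with $A=1$ becomes $\sum_aM_{\ell_a}(x)N_{\ell^a}(y)^T=I(x,y)\Id$, which is \eqref{eq:matrix}. Differentiating it in $x_j$ and $y_l$ gives
\[
\sum_i\partial_jM_i(x)\,\partial_lN_i(y)^T=\delta_{jl}\Id .
\]
So $(\partial_jM_i(x))_{j,i}$ has an inverse that does not depend on $x$, and it is therefore constant. The same holds for the $N_i$.
\end{proof}

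Regard $\mathcal M=\CC[x]^r$ as a module over $\CC[x,x']$, where $x_i'$ acts by $M_i$. Its support $\Sigma$ is the set of pairs $(x,\varphi)$ such that $\varphi$ is a joint eigenvalue of $M_1(x),\dots,M_n(x)$.

\begin{lem}\label{lem:graphs}
The variety $\Sigma$ is a finite union of graphs of elements of the complex Euclidean group $\mathcal E_n(\CC)$.
\end{lem}

\begin{proof}
Since $\mathcal M$ is free of finite rank over $\CC[x]$, each irreducible component of $\Sigma$ is finite and surjective over $\CC^n$. The same holds for the analogous variety $\Sigma'$ defined by the $N_i$.

Given $(x,\varphi)\in\Sigma$, choose a row vector $\mathbf u\ne0$ with $\mathbf uM_i(x)=\varphi_i\mathbf u$ for all $i$. By \eqref{eq:matrix},
\[
\mathbf u\sum_i\big(\varphi_i-N_i(y)^T\big)^2=I(x,y)\,\mathbf u .
\]
So for every $y$ there is $(y,\varphi')\in\Sigma'$ with $I(\varphi,\varphi')=I(x,y)$. By dimension, for each component $C$ of $\Sigma$ there is a component $C'$ of $\Sigma'$ such that this equation holds on all of $C\times C'$.

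Over small open sets, $C$ and $C'$ contain graphs of holomorphic maps with $I(\varphi(x),\varphi'(y))=I(x,y)$. Mixed differentiation gives $D\varphi(x)^TD\varphi'(y)=\Id$, so $\varphi$ is affine. Comparing the quadratic terms in $x$ shows that its linear part is orthogonal.
\end{proof}

\noindent The next step is the one that uses the equation of $X$. It is possible because $F$ has smaller degree than the numerators of the holomorphic forms on $\wt X$.

\begin{prop}\label{prop:complex}
Some irreducible component of $X'$ equals $g\cdot X$ with $g\in\mathcal E_n(\CC)$.
\end{prop}

\begin{proof}
The invertibility in Lemma~\ref{lem:matrices} gives $R_1^r=\CC^r+\sum_iM_i\CC^r$. By induction, the vectors $M^\nu\mathbf e_i$, for multi-indices with $|\nu|\le j$, span $R_j^r$. Their number is $\dim R_j^r$, so they form a basis. We can therefore define a linear map
\[
\hat\iota:\mathcal M\to\mathcal K,\qquad \hat\iota(M^\nu\mathbf e_i)=x^\nu\cdot\iota(\mathbf e_i).
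\]
It satisfies $\hat\iota(M_i\mathbf a)=x_i\cdot\hat\iota(\mathbf a)$ for all $\mathbf a\in\mathcal M$. By \eqref{eq:module} and induction, $\hat\iota(\mathbf a)=\iota(\mathbf a|_X)$ for $\mathbf a\in R^r_{e-1}$. Since $d\le e-1$, we get $\hat\iota(F\mathbf e_i)=0$. The vectors $M^\nu F\mathbf e_i$ span $F\mathcal M$, so $\hat\iota$ vanishes on $F\mathcal M$.

Choose a component of $\wt X'$ on which $\iota(\mathbf e_1)\ne0$, and let $X'_0$ be the component of $X'$ below it. Take a general point of the former, with image $p\in X_0'$. Evaluating $\hat\iota$ there gives a nonzero linear functional on
\[
\mathcal M\Big/\Big(F\mathcal M+\sum_i(M_i-p_i)\mathcal M\Big).
\]
This module thus has nonempty support, which means that $(x,p)\in\Sigma$ for some $x\in X$. By Lemma~\ref{lem:graphs}, $X_0'$ lies in a finite union of hypersurfaces $g\cdot X$. It is irreducible, so it equals one of them.
\end{proof}

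\begin{proof}[Proof of Theorem~\ref{thm:main}]
A general hypersurface of degree $d\ge4$ has no nontrivial projective automorphism \cite{P05}. We add the remaining $F$, and those outside $U$, to the exceptional set. By Proposition~\ref{prop:complex}, $X_0'=g\cdot X$ with $g\in\mathcal E_n(\CC)$. Both hypersurfaces are defined over $\RR$, so $\bar g^{-1}g$ preserves $X$. Hence $g=\bar g$, which proves (1).

For (2), note that a semialgebraic set of dimension $m$ has density one almost everywhere, and that its measure in a ball of radius $r$ is $O(r^m)$ uniformly. So $h_{\Gamma'}(r)\sim c_mr^m/\sigma(\Gamma')$ as $r\to0$, where $c_m$ is the volume of the unit ball in $\RR^m$. The same holds for $\Gamma$, and thus $\sigma(\Gamma')=\sigma(\Gamma)$.

If the Zariski closure of $\Gamma'$ is irreducible, then (1) shows that $\Gamma'$ is a closed subset of the smooth hypersurface $g\cdot\Gamma$. It has full measure, so it equals $g\cdot\Gamma$.

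If $\Gamma'$ is a smooth hypersurface, each of its connected components is a Nash manifold and has irreducible Zariski closure \cite[Ch.~8]{BCR98}. By (1), one component lies in $g\cdot\Gamma$. When $\Gamma$ is connected it equals $g\cdot\Gamma$, and the equality of measures leaves no room for another component.
\end{proof}

\section{Equality tests and noise}\label{sec:tests}

In this section $F$ is as in Theorem~\ref{thm:main}, and $\Gamma=V(F)\cap\RR^n$ is compact and nonempty. We first show that a degree bound on the second hypersurface reduces the comparison to finitely many numbers. The dimension count follows Sontag \cite{S02}.

\begin{cor}\label{cor:finite}
Fix $d'\ge d$, put $\nu=\binom{d'+n}{n}$, and let $\varepsilon>0$ be small enough that $h_\Gamma$ is strictly increasing on $(0,\varepsilon)$. Almost every $(r_1,\dots,r_\nu)\in(0,\varepsilon)^\nu$ has the following property. Let $F'$ be an irreducible real polynomial of degree at most $d'$ whose real zero set $\Gamma'$ is compact of dimension $n-1$. Then $\Gamma'$ is congruent to $\Gamma$ if and only if $h_{\Gamma'}(r_i)=h_\Gamma(r_i)$ for all $i$.
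\end{cor}

\begin{proof}
Up to scaling, the $F'$ for which $\Gamma'$ is not congruent to $\Gamma$ form a semialgebraic set of dimension at most $\nu-1$. The function $(F',r)\mapsto h_{\Gamma'}(r)$ is definable in the o-minimal structure $\RR_{\rm an,exp}$ \cite{CLR00}. By Theorem~\ref{thm:main}(1), for each such $F'$ the set where $h_{\Gamma'}=h_\Gamma$ contains no subinterval of $(0,\varepsilon)$, so it is finite there. The tuples that fail for some $F'$ thus form a definable set of dimension at most $\nu-1$.
\end{proof}

\noindent For instance, $45$ values of the histogram distinguish almost every compact plane octic from all noncongruent compact irreducible curves of degree at most eight. Each value is a probability, and can be estimated by counting pairs of sample points.

Next we consider noisy samples. Draw two independent points from a hypersurface according to its normalized surface measure, and add to each an independent centered Gaussian vector with covariance $\varsigma^2\Id$. We call the law of the distance between the results the \emph{noisy histogram}.

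\begin{cor}\label{cor:noise}
Let $\varsigma>0$ be arbitrary, and let $\Gamma'$ be a compact semialgebraic set of dimension $n-1$ with irreducible Zariski closure. If $\Gamma$ and $\Gamma'$ have the same noisy histogram, then they are congruent.
\end{cor}

\begin{proof}
The law of the length of a random vector is equivalent to the rotational average of the law of the vector. The noise multiplies the Fourier transform of the averaged law of $x-y$ by $\exp(-\varsigma^2|\xi|^2)$, which never vanishes. So $h_{\Gamma'}=h_\Gamma$, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

To conclude, one joint invariant of two points, counted with multiplicity, is a complete Euclidean invariant for almost all algebraic curves and hypersurfaces of degree at least $\max(8,n+3)$. Our exceptional set is not explicit, and the argument gives no uniform bound on the number of samples needed in the tests above. We also leave open the degrees below our bound, and the comparison with smooth hypersurfaces that are not semialgebraic.

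\end{document}
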